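\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Y}{\mathcal{S}_q^Y}
\newcommand{\Yt}{\mathcal{S}_t^Y}
\newcommand{\Sq}{\mathcal{S}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\sq}[1]{\begin{tikzpicture}[baseline=-.6ex,scale=.6]
  \draw[dashed] (-1,-1) rectangle (1,1); \draw[thick] #1;\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of transparency for $\mathrm{PGL}_2$ webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

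\begin{document}

\begin{abstract}
We give a short proof of the theorem of Higgins, Silva, Somers, Stephens, Sundar
and Wokhlu that determines which polynomials thread to transparent elements in
$\PGL$ skein modules. The proof resolves one crossing in the annulus and applies
the binomial theorem. It needs no basis of webs and no recursion. We then recover
their Frobenius homomorphisms for the torus and the pair of pants from the known
descriptions of these two skein algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A skein algebra records the links in a thickened surface up to local linear
relations that depend on a parameter $q$. The basic example is the Kauffman bracket
skein algebra $\Sq(\Sigma)$, which belongs to the group $\mathrm{SL}_2$. At a root of
unity it acquires many central elements, together with a Frobenius homomorphism
\cite{BW}. For other groups one works with graphs, called webs, as well as links.
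Central elements of the same kind have been found for $\mathrm{SL}_d$, $G_2$ and the
symplectic groups \cite{BH,BBHHMP,HW}.

The webs for $\PGL$ are unoriented trivalent graphs. Their relations go back to
Yamada \cite{Yam}, and the resulting skein algebras $\Y(\Sigma)$ were studied in
\cite{Chb06,Chb12,EHSS}. In this paper we give simpler proofs of the results of
Higgins, Silva, Somers, Stephens, Sundar and Wokhlu \cite{HSSSSW} on this theory at
roots of unity. As they do, we always take $q+q^{-1}\neq0$.

\subsection{Main results}

Let $T_n$ be the Chebyshev polynomial, so that
$T_n(\lambda+\lambda^{-1})=\lambda^n+\lambda^{-n}$. Bonahon and Wong \cite{BW} showed
that threading $T_n$ along a link gives a central element of $\Sq(\Sigma)$ when
$q^{2n}=1$. L\^e \cite{Le} reproved this by a calculation in the annulus, extended it
to transparency in $3$-manifolds, and proved a converse. For $\PGL$ the role of $T_n$
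is played by $P_n(x)=T_n(x-1)+1$, which satisfies
\[
P_n(\lambda+1+\lambda^{-1})=\lambda^n+1+\lambda^{-n}.
\]
Our main purpose is to reprove the following result, which is
\cite[Theorems 1.1 and 4.7]{HSSSSW}.

\begin{theorem}[Theorem \ref{thm:transparent}]\label{thm:intro}
Suppose $q^{4n}=1$. For every framed link $L$ in an oriented $3$-manifold $M$, the
threading $L^{[P_n]}$ is transparent in $\Y(M)$. It is central when $M$ is a
thickened surface.

Conversely, suppose that threading by a non-constant $p\in\C[x]$ always gives
transparent elements. Then $q$ is a root of unity and $p\in\C[P_N]$, where $N$ is the
order of $q^4$.
\end{theorem}

The proof in \cite{HSSSSW} first finds bases for two spaces of annular webs, each by
an induction on vertices using spanning trees. It deduces that the second space is a
commutative algebra. It then evaluates $P_n$ in that algebra by a third induction,
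which involves an auxiliary family of recursively defined polynomials.

We use none of these steps. Let $u$ be the arc that winds once around the annulus.
The core curve, placed under or over a transverse arc, equals
\[
q^{\pm2}u+1+q^{\mp2}u^{-1}+\eps,\qquad\text{where } u\eps=\eps .
\]
So we may set $u=1$ in any term that contains $\eps$, and at $u=1$ the two
expressions coincide. Hence $\eps$ drops out when we compare the two positions of a
threaded core, for all polynomials at once. What remains is a Laurent polynomial in
$u$. For the converse we only need the powers of $u$ to be independent, which we see
by closing them up to curves on a torus.

The element $\eps$ and the identity $u\eps=\eps$ come from
\cite[Proposition 4.4]{HSSSSW}, where $\eps$ is written $\chi-1$. We derive the
identity below from the defining relations. The reduction to the annulus and the
device of closing up on a torus are L\^e's \cite[\S2]{Le}. A commutator formula of
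the same shape as ours was obtained for the BMW skein theory with generic parameters,
using symmetrizers, by Morton, Pokorny and Samuelson \cite{MPS}. Our contribution is
to see that $u\eps=\eps$ settles the whole calculation in one step, and that no
structure theory for annular webs is required.

The first half of Theorem \ref{thm:intro} is proved from the skein relations alone.
The converse also uses two standard facts, both needed in \cite{HSSSSW} as well: the
map from webs to Kauffman bracket skeins, and the multicurve basis of the latter.

The remaining results of \cite{HSSSSW} concern the Frobenius homomorphism. The
notation in the next statement is explained in Sections \ref{sec:torus} and
\ref{sec:pants}.

\begin{theorem}[Theorems \ref{thm:torus} and \ref{thm:pants}]
Let $q^2$ have finite order $n$, and put $t=q^{n^2}$. For the torus and for the pair
of pants there is an algebra homomorphism $Fr^Y\colon\Yt(\Sigma)\to\Y(\Sigma)$ that
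threads simple closed curves by $P_n$. For the pair of pants it is injective. For the
torus it is injective when $n$ is odd and has kernel $\C w$ when $n$ is even.
\end{theorem}

Here we start from the same descriptions of the two algebras as \cite{HSSSSW}, due
to Ellison, Higgins, Sandey and Sylvester \cite{EHSS} and to Chbili \cite{Chb12}. For
the torus, a direct product decomposition replaces the case-by-case check of the
multiplication table. For the pair of pants our argument is essentially that of
\cite{HSSSSW}, and we include it for completeness. Theorem \ref{thm:intro} does not
depend on these two sections.

\section{Preliminaries}

We fix $q^{1/2}\in\C^\times$ and write $[2]=q+q^{-1}\neq0$ and $[3]=q^2+1+q^{-2}$.
A subscript, as in $[2]_t$, indicates the parameter when there are two.

The relations involve five diagrams in a square, each with an endpoint at the middle
of every side:
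\begin{gather*}
X=\sq{(0,-1)--(0,1) (-1,0)--(-.2,0) (.2,0)--(1,0)}\,,\qquad
D_+=\sq{(0,-1) arc (0:90:1) (0,1) arc (180:270:1)}\,,\qquad
D_-=\sq{(0,-1) arc (180:90:1) (0,1) arc (0:-90:1)}\,,\\[1ex]
H_+=\sq{(0,-1) arc (0:90:1) (0,1) arc (180:270:1) (-.293,-.293)--(.293,.293)}\,,\qquad
H_-=\sq{(0,-1) arc (180:90:1) (0,1) arc (0:-90:1) (.293,-.293)--(-.293,.293)}\,.
\end{gather*}
In $X$ the vertical strand passes over the horizontal one. The smoothing $D_+$ joins
bottom to left and right to top, and $D_-$ is the other smoothing. The web $H_\pm$ is
$D_\pm$ with a rung between its two arcs. A quarter turn switches the crossing and
exchanges the subscripts $+$ and $-$.

\begin{definition}
Let $M$ be an oriented $3$-manifold. A \emph{web} in $M$ is a trivalent graph
thickened to an oriented ribbon surface. It may be empty and may contain loops without
vertices. The \emph{$\PGL$ skein module} $\Y(M)$ is the complex span of the isotopy
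classes of webs, modulo the local relations
\begin{align}
[2]H_+-D_+&=[2]H_--D_-,\label{eq:IH}\\
X&=q^2D_++q^{-2}D_-+\bigl([2]H_+-D_+\bigr),\label{eq:cross}
\end{align}
and the rules that a trivial loop is $[3]$, a monogon is $0$, and a bigon is
$(1-[3])/[2]$ times an edge.

The \emph{Kauffman bracket skein module} $\Sq(M)$ is the span of the isotopy classes
of framed links, modulo $X=q^{1/2}D_++q^{-1/2}D_-$ and the rule that a trivial loop
is $-[2]$.
\end{definition}

Relation \eqref{eq:IH} is the I-H move. In \cite{Chb06,Chb12}, where vertices of
higher valence are allowed, each of its sides is $[2]$ times a four-valent vertex.
For an oriented surface $\Sigma$, stacking makes the skein modules of
$\Sigma\times(0,1)$ into algebras $\Y(\Sigma)$ and $\Sq(\Sigma)$. We recall two facts
about them.

\begin{proposition}[\cite{Prz,SW}]\label{prop:basis}
The isotopy classes of multicurves on $\Sigma$ without contractible components,
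including the empty one, form a basis of $\Sq(\Sigma)$.
\end{proposition}

\begin{proposition}[\cite{Chb06}]\label{prop:phi}
There is an algebra homomorphism $\varphi\colon\Y(\Sigma)\to\Sq(\Sigma)$ that replaces
a web by the boundary of its ribbon, with the Jones--Wenzl projector
$\mathrm{id}+\frac1{[2]}(\text{cup-cap})$ inserted on each edge and each loop. In
particular, $\varphi(\ell)=\ell^2-1$ for a simple closed curve $\ell$.
\end{proposition}

\section{Webs on the Annulus}

This section contains the only skein calculation needed for Theorem \ref{thm:intro}.
We form the annulus by gluing the left side of the square to the right side.

\begin{definition}
Let $A^Y_{1,1}$ be the skein module of webs in the thickened annulus with one endpoint
at the bottom and one at the top. Placing annuli end to end makes it an algebra whose
unit is the vertical arc. We write $z^*$ for the core curve lying under this arc, and
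$z_*$ for the core curve lying over it.
\end{definition}

Each of our five diagrams now defines an element of $A^Y_{1,1}$. The crossing $X$
becomes $z^*$, and its quarter turn becomes $z_*$. The smoothing $D_+$ becomes an arc
$u$ that winds once to the left as it rises, and $D_-$ becomes $u^{-1}$. Multiplying
by $u$ on either side applies the same Dehn twist, so $u$ is central.

\begin{lemma}\label{lem:eps}
The element $\eps=[2]H_+-u-1$ of $A^Y_{1,1}$ satisfies $u\eps=\eps$, and
\[
z^*=(q^2u+1+q^{-2}u^{-1})+\eps,\qquad z_*=(q^{-2}u+1+q^2u^{-1})+\eps .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:IH} we also have $\eps=[2]H_--u^{-1}-1$. The formulas for $z^*$ and
$z_*$ are therefore \eqref{eq:cross} and its quarter turn.

In the annulus, $H_\pm$ is the core circle with one leg running to each boundary
component. The foot of the upper leg lies just to the right of the lower foot in
$H_+$, and just to the left of it in $H_-$. Starting from $H_+$, slide the upper foot
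to the right, around the core, until it arrives just to the left of the lower foot.
The result is $H_-$ with its upper leg wound once to the left:
\[
H_+=\sq{(-1,0)--(1,0) (0,-1)--(-.3,0) (.3,0)--(0,1)}
=\sq{(-1,0)--(1,0) (0,-1)--(-.3,0) (-.7,0)--(-1,.23) (1,.23)--(0,1)}=uH_- .
\]
Hence $u\eps=u\bigl([2]H_--u^{-1}-1\bigr)=[2]H_+-1-u=\eps$.
\end{proof}

\section{Threading and Transparency}

We now compare the two positions of a threaded core and deduce
Theorem \ref{thm:intro}.

\begin{definition}
Let $p=\sum_j p_jx^j\in\C[x]$. To \emph{thread} a framed knot by $p$ is to replace it
by the sum over $j$ of $p_j$ times $j$ parallel copies of the knot. For a framed link
$L\subset M$, we obtain $L^{[p]}\in\Y(M)$ by threading every component and expanding
multilinearly. We call $L^{[p]}$ \emph{transparent} if
$L^{[p]}\cup W=L^{[p]}\cup W'$ whenever $W$ and $W'$ are webs that are disjoint from
$L$ and isotopic in $M$.
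\end{definition}

The element $(z^*)^j$ consists of $j$ parallel cores under the vertical arc. So
$p(z^*)$ is the threaded core under the arc, and likewise $p(z_*)$ is the threaded
core over it.

\begin{proposition}\label{prop:key}
Let $p\in\C[x]$, and write $p(\lambda+1+\lambda^{-1})=\sum_{k\in\Z}f_k\lambda^k$. Then
\begin{equation}\label{eq:key}
p(z^*)-p(z_*)=\sum_{k\in\Z}f_k\,(q^{2k}-q^{-2k})\,u^k .
\end{equation}
\end{proposition}

\begin{proof}
Put $y_\pm=q^{\pm2}u+1+q^{\mp2}u^{-1}$. Since $u$ is central and $u\eps=\eps$, we have
$y_\pm\eps=\eps y_\pm=[3]\eps$. The binomial theorem gives
\[
(y_\pm+\eps)^m-y_\pm^m=\sum_{j=1}^m\binom mj[3]^{m-j}\eps^j ,
\]
and the right side does not depend on the sign. By linearity, neither does
$p(y_\pm+\eps)-p(y_\pm)$. Lemma \ref{lem:eps} now yields
$p(z^*)-p(z_*)=p(y_+)-p(y_-)$. Finally, $p(y_\pm)=\sum_kf_kq^{\pm2k}u^k$.
\end{proof}

Gluing the top of the annulus to the bottom produces the torus $\T^2$. Let $z$ be the
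image of the core, and let $\ell_k$ be the simple closed curve obtained from the arc
$u^k$.

\begin{theorem}\label{thm:transparent}
For a non-constant $p\in\C[x]$, the following are equivalent.
\begin{enumerate}
\item $q$ is a root of unity and $p\in\C[P_N]$, where $N$ is the order of $q^4$.
\item $p(z^*)=p(z_*)$ in $A^Y_{1,1}$.
\item $L^{[p]}$ is transparent for every framed link $L$ in every oriented
$3$-manifold.
\item $L^{[p]}$ is central for every framed link $L$ in every thickened oriented
surface.
\item $p(z)$ commutes with $\ell_0$ in $\Y(\T^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The substitution $x=\lambda+1+\lambda^{-1}$ identifies $\C[x]$ with the Laurent
polynomials invariant under $\lambda\mapsto\lambda^{-1}$. It identifies $\C[P_N]$ with
those among them whose exponents are all divisible by $N$. Since $f_k\neq0$ for some
$k\neq0$, condition (1) is equivalent to
\begin{equation}\label{eq:cond}
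f_k\,(q^{2k}-q^{-2k})=0\quad\text{for all }k\in\Z .
\end{equation}

$(1)\Rightarrow(2)$. Combine \eqref{eq:key} and \eqref{eq:cond}.

$(2)\Rightarrow(3)$. During a generic isotopy from $W$ to $W'$ the vertices avoid $L$,
and there are finitely many moments at which an edge passes through a component $K$
of $L$. At such a moment, identify a thin neighborhood of $K$ with the thickened
annulus, so that the framed knot $K$ is the core and the edge is the vertical arc.
Keeping everything outside this neighborhood fixed defines a linear map
$A^Y_{1,1}\to\Y(M)$. The skeins just before and just after the passage are the images
of $p(z^*)$ and $p(z_*)$ in some order, so they are equal.

$(3)\Rightarrow(4)$. A web lying below $L$ can be isotoped vertically to lie above it.

$(4)\Rightarrow(5)$. Take $L=z$.

$(5)\Rightarrow(1)$. Closing up \eqref{eq:key} on the torus gives
\[
0=\ell_0\,p(z)-p(z)\,\ell_0=\sum_kf_k\,(q^{2k}-q^{-2k})\,\ell_k .
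\]
The curves $\ell_k$ are essential and pairwise non-isotopic. By
Proposition \ref{prop:basis}, the elements $\varphi(\ell_k)=\ell_k^2-1$ are linearly
independent. Hence so are the $\ell_k$, and \eqref{eq:cond} follows.
\end{proof}

If $q^{4n}=1$ with $n\geq1$, then $p=P_n$ satisfies \eqref{eq:cond}, because its only
exponents are $0$ and $\pm n$. This completes the proof of Theorem \ref{thm:intro}.

\begin{remark}
The proof of Proposition \ref{prop:key} shows that
$p(z^*)=p(y_+)+p([3]+\eps)-p([3])$. So the polynomials $R_n$ that are built
recursively in \cite[Lemma 4.5]{HSSSSW} can be taken to be
$R_n(x)=P_n([3]+x)-q^{2n}-q^{-2n}$.
\end{remark}

\section{The Frobenius homomorphism for the torus}\label{sec:torus}

In the last two sections $q^2$ has finite order $n$ and $t=q^{n^2}$. Thus $t^2=1$ and
$[2]_t^2=4$.

We identify a primitive vector $\gamma\in\Z^2$ with an unoriented curve on $\T^2$, so
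that $(1,0)$ is vertical, $(0,1)$ is horizontal, and $(1,1)$ is the closure of $D_-$.
For $g\geq0$ put $(g\gamma)_Y=P_g(\gamma)-1$. This defines $\gamma_Y=(-\gamma)_Y$ for
every $\gamma\in\Z^2$, with $0_Y=2$. Let $h$ be the closure of $H_-$, and
set\footnote{We follow \cite{EHSS}. In \cite{HSSSSW} the last term is printed as $3$,
which is its value at the parameter $t$.}
\[
w=[2]h-(1,0)-(0,1)-(1,1)+[3].
\]
Put $\sigma(\gamma)=1$ if $\gamma\in2\Z^2$, and $\sigma(\gamma)=-1$ otherwise. We need
the following part of the $\PGL$ version of the Frohman--Gelca formula \cite{FG}. It
holds for every parameter with $[2]\neq0$.

\begin{proposition}[{\cite[Theorems 1 and 2]{EHSS}}]\label{prop:torus}
The element $w$ and the elements $\gamma_Y$, for $\gamma\in\Z^2/\pm1$, form a basis of
$\Y(\T^2)$. Moreover $w^2=2[2]^2w$ and $\gamma_Yw=w\gamma_Y=2\sigma(\gamma)w$, and
\[
\gamma_Y\delta_Y\equiv q^{-2\det(\gamma,\delta)}(\gamma+\delta)_Y
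+q^{2\det(\gamma,\delta)}(\gamma-\delta)_Y\pmod{\C w}.
\]
\end{proposition}

\begin{theorem}\label{thm:torus}
There is a unique algebra homomorphism $Fr^Y\colon\Yt(\T^2)\to\Y(\T^2)$ that threads
every multicurve by $P_n$. It sends $\gamma_Y$ to $(n\gamma)_Y$. If $n$ is odd, it is
injective and sends $w$ to $4w/[2]_q^2$. If $n$ is even, its kernel is $\C w$.
\end{theorem}

\begin{proof}
Let $v\in\{t,q\}$. As noted in \cite[Corollary 3]{EHSS}, $w/(2[2]_v^2)$ is a central
idempotent. It generates the ideal $\C w$. Write $B_v$ for the quotient by this ideal
and $\overline\gamma$ for the class of $\gamma_Y$. Then, as algebras,
\[
\mathcal S^Y_v(\T^2)\cong B_v\times\C,\qquad
\gamma_Y\mapsto(\overline\gamma,\,2\sigma(\gamma)),\qquad w\mapsto(0,\,2[2]_v^2).
\]
The classes $\overline\gamma$ form a basis of $B_t$, with $\overline0=2$ and
$\overline\gamma\,\overline\delta=\overline{\gamma+\delta}+\overline{\gamma-\delta}$.
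The elements $\overline{n\gamma}\in B_q$ obey the same rules because $q^{2n^2}=1$, and
so does the constant $2$. We obtain algebra homomorphisms
\[
F\colon B_t\to B_q,\quad\overline\gamma\mapsto\overline{n\gamma},
\qquad\text{and}\qquad
\tau\colon B_t\to\C,\quad\overline\gamma\mapsto2,
\]
and $F$ is injective. Define
\[
Fr^Y(\beta,s)=
\begin{cases}(F(\beta),\,s)&\text{if $n$ is odd},\\
(F(\beta),\,\tau(\beta))&\text{if $n$ is even}.\end{cases}
\]
This is an algebra homomorphism with the stated kernel and the stated value on $w$.
It sends $\gamma_Y$ to $(n\gamma)_Y$, since $\sigma(n\gamma)$ equals $\sigma(\gamma)$
for odd $n$ and $1$ for even $n$.

In particular, an essential curve $\gamma=\gamma_Y+1$ goes to $P_n(\gamma)$. A trivial
loop goes to $[3]_t=3=P_n([3]_q)$. A multicurve is the product of its components, so it
is threaded by $P_n$. Finally, \eqref{eq:cross} expresses $h$ in terms of curves and
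the product $(1,0)\cdot(0,1)$. Curves therefore generate the algebra, which gives
uniqueness.
\end{proof}

\section{The Frobenius homomorphism for the pair of pants}\label{sec:pants}

By Proposition \ref{prop:basis}, the Kauffman bracket algebra of $\Sigma_{0,3}$ is the
polynomial ring $\C[x_1,x_2,x_3]$ on the three boundary curves, whatever the
parameter. The Frobenius homomorphism $Fr$ of \cite{BW} is the substitution
$x_i\mapsto T_n(x_i)$.

\begin{proposition}[{\cite[proof of Theorem 1.1]{Chb12}}]\label{prop:pants}
Whenever $[2]\neq0$, the map $\varphi$ is an isomorphism from $\Y(\Sigma_{0,3})$ onto
the subalgebra $R=\C[x_1^2,x_2^2,x_3^2,x_1x_2x_3]$.
\end{proposition}

Let $a,b,c$ be the boundary curves regarded as webs, and let $\theta$ be the theta
graph onto which $\Sigma_{0,3}$ retracts. Put $d=\theta-(a+b+c+1)/[2]$. Expanding the
three projectors on $\theta$, and sorting by the number of cup-caps, gives
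\[
\varphi(\theta)=x_1x_2x_3+\frac{x_1^2+x_2^2+x_3^2}{[2]}-\frac3{[2]}+\frac1{[2]} .
\]
Thus $\varphi$ sends $a,b,c,d$ to $x_1^2-1$, $x_2^2-1$, $x_3^2-1$, $x_1x_2x_3$. Since
$T_n$ has the parity of $n$, we can define polynomials $O_n$ and $E_n$ by
$T_n(x)=x\,O_n(x^2-1)$ for odd $n$ and $T_n(x)=E_n(x^2-1)$ for even $n$.

\begin{theorem}\label{thm:pants}
There is a unique algebra homomorphism
$Fr^Y\colon\Yt(\Sigma_{0,3})\to\Y(\Sigma_{0,3})$ with
$\varphi\circ Fr^Y=Fr\circ\varphi$. It is injective, it sends each $l\in\{a,b,c\}$ to
$P_n(l)$, and
\[
Fr^Y(d)=\begin{cases}d\,O_n(a)O_n(b)O_n(c)&\text{if $n$ is odd},\\
E_n(a)E_n(b)E_n(c)&\text{if $n$ is even}.\end{cases}
\]
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:pants} to identify both algebras with $R$. We have
$Fr(x_i^2-1)=T_n(x_i)^2-1=P_n(x_i^2-1)$, as one sees by putting $x_i=\mu+\mu^{-1}$.
Also $Fr(x_1x_2x_3)=T_n(x_1)T_n(x_2)T_n(x_3)$, which is the displayed expression for
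$Fr^Y(d)$. So $Fr$ preserves $R$, and $Fr^Y$ is its restriction. It is injective
because $T_n$ is not constant.
\end{proof}

\end{document}
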